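\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\HS}{\mathrm{HS}}
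\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\title{\textbf{Gaussian eigenvectors of deformed Wigner matrices\\ from an entropy identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Benigni's theorem on the generalized Rosenzweig--Porter model: projections of bulk eigenvectors are asymptotically independent Gaussian variables with an explicit variance. The proof uses no dynamics. For a matrix with a small Gaussian component, the entropy cost of rotating a block of eigenvectors is a linear function of one sequence of conditional expectations. Positivity of the entropy makes this sequence monotone, and a local law then shows that the cost is small. The same monotonicity gives the level repulsion needed to remove the Gaussian component. We also prove the local law, so that only textbook facts are quoted.
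\end{abstract}

\noindent\textbf{MSC}: 60B20
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}
Wigner proposed random matrices as a model for the energy levels of heavy nuclei, and Porter and Thomas predicted in the same spirit that the amplitudes of the eigenstates are Gaussian. For the GOE and the GUE this follows from symmetry: the eigenbasis is Haar distributed, and a few coordinates of a uniform point on a large sphere are nearly Gaussian. Other ensembles have no such symmetry. Bulk eigenvectors of Wigner matrices were treated by Knowles--Yin \cite{KY} and Tao--Vu \cite{TV2} under moment matching conditions. Bourgade and Yau \cite{BY} removed these conditions by introducing the eigenvector moment flow, which was developed further in \cite{BHY,MY}.

The generalized Rosenzweig--Porter model is the sum $D+\sqrt t\,W$ of a diagonal matrix and a small Wigner matrix. For $N^{-1}\ll t\ll1$ its eigenvectors live on about $Nt$ sites; see \cite{SW} for Gaussian $W$ and \cite{CEH} for general deformations. Benigni \cite{Ben} proved that their projections are asymptotically Gaussian, with a Cauchy variance profile predicted in \cite{ABB}. His proof runs the moment flow out of equilibrium. It combines optimal rigidity, finite speed of propagation, a localized maximum principle and an induction on the number of particles. The level repulsion it needs is deduced from the gap universality theorem of Landon and Yau \cite{LY}.

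Two recent works on undeformed matrices avoid the moment flow. Benigni and Lopatto \cite{BL} compare the Dyson vector flow with a dynamics whose long-range part is of Ornstein--Uhlenbeck type. Osman \cite{Osm} treats unlabelled eigenvalues by partial diagonalization and supersymmetric formulas. Both obtain finer information than we do, such as Gumbel laws.

In this paper we return to the argument that works for the GOE. We show that a small Gaussian component makes the eigenbasis almost invariant, in total variation, under rotations of a block of consecutive eigenvectors. This picture appears as a heuristic in \cite{MY}. Here it follows from an exact formula for a relative entropy, and it gives Benigni's theorem without any flow, optimal rigidity or eigenvalue universality. Entropy has been used in a different way for eigenvectors of random regular graphs \cite{BS,HHW}.

\subsection{Main result}
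We use the setting of \cite{Ben}, in which the regularity condition comes from \cite{LY}.

\begin{definition}\label{def:D}
Let $N^{-1}\le\eta_\star\le N^{-\varepsilon'}$ and $N^{\varepsilon'}\eta_\star\le r\le N^{-\varepsilon'}$ for some $\varepsilon'>0$. A deterministic real matrix $D=\operatorname{diag}(D_1,\dots,D_N)$ is $(\eta_\star,r)$-regular at $E_0$ if $m_D(z)=N^{-1}\sum_a(D_a-z)^{-1}$ satisfies
\[
c_D\le\Im m_D(E+\I\eta)\le C_D\qquad\text{for }|E-E_0|\le r,\quad\eta_\star\le\eta\le10,
\]
with positive constants $c_D,C_D$.
\end{definition}

\begin{definition}\label{def:W}
A Wigner matrix $W$ is a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with independent entries $(W_{ab})_{a\le b}$ such that $\E W_{ab}=0$, $\E|W_{ab}|^2=N^{-1}$ and $\|\sqrt NW_{ab}\|_p\le C_p$ for every $p$. For $\beta=2$ the off-diagonal entries are genuinely complex: $N|\E W_{ab}^2|\le1-c_W$ for some $c_W>0$.
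\end{definition}

The last condition includes the usual convention $\E W_{ab}^2=0$. It is not written in \cite{Ben}, but some such condition is needed to separate the two symmetry classes.

For $\omega>0$ and $t\in\mathcal T_\omega=[N^\omega\eta_\star,N^{-\omega}r]$, let
\[
W_t=D+\sqrt t\,W,
\]
with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $u_1,\dots,u_N$. For $\Im z>0$, the equation $m(z)=m_D(z+tm(z))$ has a unique solution with $\Im m>0$. It is the Stieltjes transform of a probability density $\rho_t$ and extends continuously to the real line \cite{Bia}. Define $\gamma_k$ by $\int_{-\infty}^{\gamma_k}\rho_t=k/N$, and for $\kappa\in(0,1)$ put
\[
\mathcal I_r^\kappa=[E_0-(1-\kappa)r,E_0+(1-\kappa)r],\qquad\mathcal A_r^\kappa=\{k:\gamma_k\in\mathcal I_r^\kappa\}.
\]
Given a deterministic unit vector $\bq\in\mathbb R^N$, the variance profile and the normalized projections are
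\[
\sigma_k^2=\sum_{a=1}^N\frac{t\,q_a^2}{|D_a-\gamma_k-tm(\gamma_k)|^2},\qquad x_k=\frac N{\sigma_k^2}|\langle\bq,u_k\rangle|^2.
\]
Let $\mathcal N_1,\mathcal N_2,\dots$ be independent standard Gaussian variables, real if $\beta=1$ and complex if $\beta=2$, with $\E|\mathcal N_i|^2=1$.

\begin{theorem}[Benigni {\cite[Theorem 1.3]{Ben}}]\label{thm:main}
Let $D$ and $W$ be as in Definitions \ref{def:D} and \ref{def:W}. Fix $\kappa\in(0,1)$, $\omega>0$ and a polynomial $P$ in $n$ variables. There is $c>0$ such that, for large $N$,
\begin{equation}\label{eq:main}
\big|\E P(x_{k_1},\dots,x_{k_n})-\E P(|\mathcal N_1|^2,\dots,|\mathcal N_n|^2)\big|\le N^{-c},
\end{equation}
uniformly in $t\in\mathcal T_\omega$, in $\bq$ and in distinct $k_1,\dots,k_n\in\mathcal A_r^\kappa$. Consequently, all mixed moments of $(\sqrt{x_{k_i}})_{i\le n}$ converge to those of $(|\mathcal N_i|)_{i\le n}$, with the same uniformity.
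\end{theorem}

We do not consider the separate result of \cite{Ben} on strong quantum unique ergodicity for smooth entries.

\subsection{Method of proof}
We keep the three-step outline of \cite{EY,Ben}. The new ingredient is the second step.

\smallskip\noindent\emph{First step: the local law.} We need one isotropic estimate on the resolvent. Section \ref{sec:local} states it and derives its consequences. Such estimates are an input of all the proofs mentioned above. For this model they are proved in \cite{LY,BHY} for Gaussian entries and in \cite{CEH} for identically distributed entries, when $\|D\|\le N^C$. To cover Definitions \ref{def:D} and \ref{def:W} in full, we give a proof by standard methods in Appendix \ref{app}.

\smallskip\noindent\emph{Second step: rotating a block.} Let $H=A+V$, where $V$ is a GOE or GUE matrix multiplied by $\sqrt\tau$, and let $\alpha_j=\E[\langle u_j,Au_j\rangle\mid A,\lambda]$. Exchanging $u_i$ and $u_j$ costs a relative entropy of exactly
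\[
\frac{\beta N}{2\tau}(\lambda_j-\lambda_i)(\alpha_j-\alpha_i).
\]
Entropy is nonnegative, so $\alpha$ is nondecreasing. Its individual increments are therefore controlled by local averages, which the local law computes. It follows that a whole block can be rotated at a small cost, and a uniform rotation produces Gaussian projections. Monotonicity also shows that the force exerted by $A$ on the eigenvalues pushes them apart, which gives level repulsion. This is Section \ref{sec:gauss}.

The monotonicity itself is a form of the known Schur convexity of the Harish-Chandra--Itzykson--Zuber integral, see \cite{MN}. The quantities $\langle u_j,Au_j\rangle$ and their local averages are familiar from matrix denoising \cite{BABP}. To our knowledge, their use for eigenvector universality is new.

\smallskip\noindent\emph{Third step: comparison.} In Section \ref{sec:comp} we remove $V$ by Lindeberg replacement, with the cutoff of Tao and Vu \cite{TV1,TV2}. As in \cite{HLY}, the same cutoff transfers level repulsion. The admissible range $\tau\ll\sqrt{t/N}$ is the one found in \cite{Ben}. Section \ref{sec:proof} concludes.

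\section{Local laws}\label{sec:local}
An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\varepsilon Y$ w.o.p.\ for every $\varepsilon>0$. We use this notation for deterministic quantities too. All estimates are uniform in $t$, $\bq$, the indices, and the matrices satisfying Definitions \ref{def:D} and \ref{def:W} with given constants. Since $\kappa$ is arbitrary, we may apply them with $\kappa/2$. Note that $Nt\ge N^\omega$.

For $z=E+\I\eta$ set
\[
G=(W_t-z)^{-1},\quad m_N=\tfrac1N\Tr G,\quad\zeta=z+tm(z),\quad M=(D-\zeta)^{-1}=\operatorname{diag}(g_a),\quad s=t+\eta.
\]
We write $G_{\bv\bw}=\langle\bv,G\bw\rangle$ and $\langle f\rangle=N^{-1}\sum_af_a$. Recall Ward's identity $\|G\bv\|^2=\|G^*\bv\|^2=\Im G_{\bv\bv}/\eta$. The following deterministic bounds are those of \cite[Section 7]{LY}.

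\begin{lemma}\label{lem:det}
For $E\in\mathcal I_r^\kappa$ and $\eta>0$,
\[
\Im\zeta\asymp s,\qquad\max_a|g_a|+\langle|g|^2\rangle\le C/s,\qquad\langle|g|\rangle\le C\log N,\qquad|1-t\langle g^2\rangle|\ge c.
\]
Moreover, $\zeta$ is $C$-Lipschitz in this strip and $\rho_t\asymp1$ on $\mathcal I_r^\kappa$.
\end{lemma}

\begin{proof}
For $\eta\ge1$ the four bounds follow from $|g_a|\le1/\eta$. Let $\eta\le1$, and suppose that $|\zeta-z|\le\kappa r$ and $\Im\zeta\ge\eta_\star$, as is the case at $\eta=1$. Regularity gives $\Im m=\Im m_D(\zeta)\asymp1$. Hence $\Im\zeta\asymp s\gg\eta_\star$ and $\langle|g|^2\rangle=\Im m/\Im\zeta\le C/s$. Regularity also gives
\[
\#\{a:|D_a-\Re\zeta|\le y\}\le CNy\qquad(y\ge\eta_\star).
\]
A dyadic sum yields $\langle|g|\rangle\le C\log N$, so $|\zeta-z|\le Ct\log N\ll r$. By continuity, our two suppositions hold for all $0<\eta\le1$.

By the same count, the indices with $|D_a-\Re\zeta|>Ks$ contribute at most $C/K$ to $\langle\Im g\rangle\asymp1$. Take $K$ a large constant. Cauchy--Schwarz on the other $O(KNs)$ indices gives $\langle(\Im g)^2\rangle\ge c/s$. Thus
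\[
\Re(1-t\langle g^2\rangle)=\eta/\Im\zeta+2t\langle(\Im g)^2\rangle\ge c.
\]
Finally, $\partial_z\zeta=(1-t\langle g^2\rangle)^{-1}$, and $\pi\rho_t=\Im m$ on the real line.
\end{proof}

In particular, for $z,z'$ in the closed strip,
\begin{equation}\label{eq:var}
|m(z')-m(z)|+\max_a|g_a(z')/g_a(z)-1|\le C|z-z'|/t.
\end{equation}

\begin{theorem}[Isotropic local law]\label{thm:LL}
Fix $\vartheta>0$ and let $\Lambda=\sqrt{ts/(N\eta)}$. For deterministic $\bv,\bw\in\mathbb C^N$,
\[
|G_{\bv\bw}-M_{\bv\bw}|\prec\Lambda\|M\bv\|\|M\bw\|,\qquad|m_N-m|\prec\Lambda/s,
\]
simultaneously for all $E\in\mathcal I_r^\kappa$ and $N^{-1+\vartheta}\le\eta\le N$.
\end{theorem}

The proof is in Appendix \ref{app}. We will use the following consequences.

\begin{corollary}\label{cor}
Let $k\in\mathcal A_r^\kappa$ and fix $\vartheta>0$.
\begin{itemize}
\item[(i)] $|\lambda_k-\gamma_k|\prec\sqrt{t/N}$.
\item[(ii)] Simultaneously for all $z$ with $|z-\lambda_k|\le\sqrt{t/N}$ and $\eta\ge N^{-1+\vartheta}$,
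\[
|m_N(z)-m(\gamma_k)|+|\sigma_k^{-2}\Im G_{\bq\bq}(z)-\Im m(\gamma_k)|\prec(N\eta)^{-1/2}.
\]
In particular $x_k\prec1$.
\item[(iii)] Let $c_j=1$ for all $j$, or $c_j=N\sigma_k^{-2}|\langle\bq,u_j\rangle|^2$ for all $j$. Simultaneously for all intervals $\mathcal J\subset\{x:|x-\lambda_k|\le\frac14\sqrt{t/N}\}$ of length $\ell\ge N^{-1+\vartheta}$,
\[
\sum_{\lambda_j\in\mathcal J}c_j=N\ell\rho_t(\gamma_k)\big(1+O_\prec((N\ell)^{-1/4})\big).
\]
In particular $\lambda_{k+j}-\lambda_{k-j}\le Cj/N$ w.o.p.\ for $N^\vartheta\le j\le N^{\omega/4}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Take $\eta=\sqrt{t/N}$ and $E\in\mathcal I_r^{\kappa/2}$. Since $\int_\eta^\infty\Re(x-E-\I y)^{-1}\D y=\arctan\frac{x-E}\eta$, a probability measure $\mu$ with Stieltjes transform $m_\mu$ satisfies
\[
\mu((-\infty,E])=\frac12-\frac1\pi\int_\eta^\infty\Re m_\mu(E+\I y)\,\D y+O\Big(\int\frac{\eta\,\D\mu(x)}{|x-E-\I\eta|}\Big).
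\]
Apply this to the spectral measure of $W_t$ and to $\rho_t$. Both have $\Im m_\mu(E+\I y)\prec1$ for $y\ge\eta$, so a dyadic sum bounds the last term by $O_\prec(\eta)$. Theorem \ref{thm:LL} gives $|m_N-m|(E+\I y)\prec\eta/y$ for $\eta\le y\le N$. For $y\ge N$ the resolvent identity gives the bound $\|\sqrt tW+tm\|/y^2\prec N\eta/y^2$, because $\|W\|_\HS\prec\sqrt N$. The two distribution functions thus differ by $O_\prec(\eta)$ at $E$. Since $\rho_t\asymp1$, (i) follows.

(ii) By (i), $|z-\gamma_k|/t\prec(Nt)^{-1/2}\le(N\eta)^{-1/2}$. Now use Theorem \ref{thm:LL}, \eqref{eq:var}, and the identities $\Im M_{\bq\bq}=\Im\zeta\,\|M\bq\|^2$ and $\sigma_k^2=t\|M(\gamma_k)\bq\|^2$. For the last claim, take $\eta=N^{-1+\vartheta}$ in $x_k\le N\eta\,\sigma_k^{-2}\Im G_{\bq\bq}(\lambda_k+\I\eta)$.

(iii) Let $E_1,E_2$ be the endpoints of $\mathcal J$, and set $N\eta=(N\ell)^{1/2}$ and $\eta'=\sqrt{\eta\ell}$. At distance $d$ from $\{E_1,E_2\}$, the function $\mathbf 1_{\mathcal J}$ and its Poisson smoothing at scale $\eta$ differ by at most $C\min(1,\eta\ell/d^2)$. With $S(z)=N^{-1}\sum_jc_j/(\lambda_j-z)$, this gives
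\[
\Big|\sum_{\lambda_j\in\mathcal J}c_j-\frac N\pi\int_{\mathcal J}\Im S(E+\I\eta)\,\D E\Big|\le CN\eta'\sum_{i=1,2}\Im S(E_i+\I\eta').
\]
Since $N\eta'=(N\ell)^{3/4}$, the claim follows from (ii).
\end{proof}

\begin{remark}\label{rem}
The variables that we estimate w.o.p.\ below have moments bounded by powers of $N$. Exceptional events can therefore be discarded in expectations. This requires no bound on $\|D\|$. Indeed, let $H$ be any self-adjoint matrix and $|j-k|\le N^{\omega/4}$. Weyl's inequality and the corollary give $|\lambda_j(D)-\gamma_k|\le N$, and hence $|\lambda_j(H)-\gamma_k|\le N+\|H-D\|$. We have $\bq/\sigma_k=(D-\zeta(\gamma_k))\bv$ with $\|\bv\|=t^{-1/2}$, and $D-\zeta(\gamma_k)=H-z+O(N+\|H-D\|)$ for $|z-\lambda_j(H)|\le1$. So $|\langle\bq,u_j(H)\rangle|/\sigma_k$ is bounded by a polynomial in $N$ and $\|H-D\|$. The same holds for $\|(H-z)^{-1}\bq\|/\sigma_k$ when $\|(H-z)^{-1}\|\le N^2$.
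\end{remark}

\section{Matrices with a small Gaussian component}\label{sec:gauss}
From now on we fix
\begin{equation}\label{eq:param}
L=\lfloor N^{\omega/40}\rfloor,\qquad\tau=\frac{L^9}N,\qquad\theta=\frac{\beta N}{2\tau},\qquad\text{so that}\quad\tau\le N^{-\omega/4}\sqrt{t/N}.
\end{equation}
Let $V$ be independent of $W$, in the same symmetry class, with density proportional to $\exp(-\frac\theta2\Tr V^2)$. View each matrix entry as a vector in $\mathbb R$ or $\mathbb R^2$. The covariance $\Sigma_{ab}$ of $\sqrt tW_{ab}$ is at least $ct/N$, and that of $V_{ab}$ is a scalar $\upsilon_{ab}\le2\tau/N$. Define
\begin{equation}\label{eq:Htau}
H_\tau=A+V,\qquad A=D+\sqrt t\,W',\qquad W'_{ab}=(1-\upsilon_{ab}\Sigma_{ab}^{-1})^{1/2}W_{ab}\quad(a\le b).
\end{equation}
The entries of $H_\tau$ and $W_t$ have the same means and covariances. Thus $(H_\tau-D)/\sqrt t$ is a Wigner matrix, and Section \ref{sec:local} applies to $H_\tau$. In this section all spectral quantities refer to $H_\tau$, whose spectrum is almost surely simple. We measure the isolation of $\lambda_k$ by
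\[
Q_k=\sum_{j\ne k}\frac1{N^2(\lambda_j-\lambda_k)^2}.
\]

\begin{proposition}\label{prop:gauss}
For $H_\tau$, for distinct $k_1,\dots,k_n\in\mathcal A_r^\kappa$ and for $k\in\mathcal A_r^\kappa$,
\begin{gather}
\big|\E P(x_{k_1},\dots,x_{k_n})-\E P(|\mathcal N_1|^2,\dots,|\mathcal N_n|^2)\big|\prec L^{-1/4},\label{eq:gauss}\\
\E\,Q_k^{1/2}\prec1.\label{eq:rep}
\end{gather}
\end{proposition}

\subsection{Analysis of the entropy}
Multiply the eigenvectors by independent uniform signs or phases, and let $U=(u_1,\dots,u_N)$. By Weyl's integration formula \cite[Section 4.1]{AGZ}, the density of $(\lambda,U)$ given $A$, with respect to Lebesgue and Haar measure, is proportional to
\begin{equation}\label{eq:weyl}
\prod_{i<j}(\lambda_j-\lambda_i)^\beta\exp\Big(-\frac\theta2\sum_j\lambda_j^2+\theta\sum_j\lambda_j\langle u_j,Au_j\rangle\Big).
\end{equation}
Let $\mu$ be the law of $U$ given $(A,\lambda)$, and put $\alpha_j=\int\langle u_j,Au_j\rangle\,\D\mu$. For a fixed orthogonal ($\beta=1$) or unitary ($\beta=2$) matrix $R$, let $\mu_R$ be the conditional law of $UR^{-1}$. We write $\Ent(\mu|\mu_R)=\int\log(\D\mu/\D\mu_R)\,\D\mu$, and $\osc_Jc=\max_Jc-\min_Jc$ for a sequence $c$.

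\begin{lemma}\label{lem:ent}
We have $\alpha_1\le\dots\le\alpha_N$. If $R$ is block diagonal with blocks $J$, then
\begin{equation}\label{eq:entbound}
\Ent(\mu|\mu_R)\le\theta\sum_J|J|\,(\osc_J\lambda)(\osc_J\alpha).
\end{equation}
\end{lemma}

\begin{proof}
If $p(U)$ is the density of $\mu$, then $p(UR)$ is the density of $\mu_R$. Changing the sign of $u_i$ shows that $\int\langle u_i,Au_l\rangle\,\D\mu=0$ for $i\ne l$. Hence \eqref{eq:weyl} gives the identity
\begin{equation}\label{eq:identity}
\Ent(\mu|\mu_R)=\theta\sum_j\lambda_j\Big(\alpha_j-\sum_i|R_{ij}|^2\alpha_i\Big).
\end{equation}
When $R$ exchanges $i$ and $j$, the right side is $\theta(\lambda_j-\lambda_i)(\alpha_j-\alpha_i)$. Since entropy is nonnegative, $\alpha$ is nondecreasing.

In general, $(|R_{ij}|^2)$ is doubly stochastic on each block $J$. So the brackets in \eqref{eq:identity} are at most $\osc_J\alpha$ in absolute value, and they sum to zero over $J$. Replacing $\lambda_j$ by $\lambda_j-\min_J\lambda$ gives \eqref{eq:entbound}.
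\end{proof}

We now use monotonicity to bound the oscillation of $\alpha$ by a weighted covariance of $\alpha$ and $\lambda$.

\begin{lemma}\label{lem:osc}
For $k\in\mathcal A_r^\kappa$, we have $\E[\alpha_{k+2nL}-\alpha_{k-2nL}]\prec\tau L^{-3}$.
\end{lemma}

\begin{proof}
Let $\eta=L^6/N=\tau L^{-3}$ and $z_p=\lambda_k+\I p\eta$ for $p=1,2$. Put
\[
y_j=\frac{\lambda_j-\lambda_k}\eta,\qquad w_j=\frac1{N\eta}\Big(\frac1{y_j^2+1}-\frac1{y_j^2+4}\Big)>0.
\]
For a real sequence $c$, define $[c]=\sum_jw_jc_j$ and
\[
\mathcal C(c)=\sum_{i<j}w_iw_j(y_j-y_i)(c_j-c_i)=[1][cy]-[y][c].
\]
Every term of $\mathcal C(\alpha)$ is nonnegative. By Corollary \ref{cor}(iii), w.o.p.\ $|y_{k\pm2nL}|<1$, and each of $[-2,-1]$ and $[1,2]$ contains of order $N\eta$ of the $y_j$. Keeping only the pairs with $y_i$ in the first interval and $y_j$ in the second, we get
\[
\alpha_{k+2nL}-\alpha_{k-2nL}\le C\,\mathcal C(\alpha)\qquad\text{w.o.p.}
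\]
Let $v_j=\langle u_j,Vu_j\rangle$. Then $\alpha_j=\lambda_j-\E[v_j\mid A,\lambda]$, so
\[
\E\,\mathcal C(\alpha)=\eta\,\E\,\mathcal C(y)-\E\,\mathcal C(v).
\]
Since $\mathcal C(y)\le[1][y^2]\le3(\Im m_N(z_1))^2\prec1$, it remains to show that $\E|\mathcal C(v)|\prec\tau L^{-3}$.

The weights were chosen so that, with $S_c(z)=N^{-1}\sum_jc_j/(\lambda_j-z)$,
\begin{equation}\label{eq:brackets}
[c]=\Im S_c(z_1)-\tfrac12\Im S_c(z_2),\qquad[cy]=\Re S_c(z_1)-\Re S_c(z_2).
\end{equation}
By Corollary \ref{cor}(ii), $S_1(z_p)=m_N(z_p)=m(\gamma_k)+O_\prec(L^{-3})$. Thus $[1]\prec1$ and $[y]\prec L^{-3}$.

For $S_v=N^{-1}\Tr VG$ we use the Gaussian divergence inequality, which follows from two integrations by parts \cite[Proposition 1.3.1]{Nua}. It states that a Lipschitz vector field $X(V)$ on the Euclidean space of self-adjoint matrices satisfies
\[
\E\big|\Tr VX-\theta^{-1}\dv X\big|^2\le\theta^{-1}\E\|X\|_\HS^2+\theta^{-2}\E\|\nabla X\|_\HS^2.
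\]
Apply it, given $A$, to the real and imaginary parts of $X=G(z_p)$. Since $z_p$ moves with $\lambda_k$, the differential of $X$ is
\[
B\mapsto-GBG+\langle u_k,Bu_k\rangle G^2.
\]
The first map has eigenvalues $-(\lambda_i-z_p)^{-1}(\lambda_j-z_p)^{-1}$, with multiplicity $\beta$ for $i<j$ and $1$ for $i=j$. The second has rank one and norm $\|G^2\|_\HS$. Therefore
\[
\big|\dv X+\tfrac\beta2(\Tr G)^2\big|+\|\nabla X\|_\HS\le C\|G\|_\HS^2\prec N/\eta.
\]
It follows that
\[
\|S_v(z_p)+\tau m_N(z_p)^2\|_{L^2}\prec\frac1N\sqrt{\frac\tau\eta}+\frac\tau{N\eta}\le2\tau L^{-6}.
\]
So $S_v(z_1)$ and $S_v(z_2)$ are both within $O_\prec(\tau L^{-3})$ of $-\tau m(\gamma_k)^2$ in $L^2$. By \eqref{eq:brackets}, $\|[v]\|_{L^2}\prec\tau$ and $\|[vy]\|_{L^2}\prec\tau L^{-3}$. This gives the required bound on $\mathcal C(v)=[1][vy]-[y][v]$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gauss}]
Merge the overlapping sets among $\{k_i,\dots,k_i+L\}$, $i\le n$. This gives at most $n$ disjoint blocks $J$ of consecutive indices, with $L\le|J|\le2nL$. Let $R$ be independent of everything else, with independent Haar distributed blocks on these sets, and equal to the identity elsewhere. Let $\tilde x_k$ be defined as $x_k$, with $UR^{-1}$ in place of $U$.

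By Corollary \ref{cor}(iii), $\osc_J\lambda\asymp L/N$ w.o.p. The two lemmas give
\[
\E\Ent(\mu|\mu_R)\prec\frac N\tau\cdot L\cdot\frac LN\cdot\tau L^{-3}=L^{-1}.
\]
By the inequalities of Pinsker and Jensen, the total variation distance $d$ between the laws of $U$ and $UR^{-1}$ satisfies $d\prec L^{-1/2}$.

Given $U$, the rotation makes the vectors $(\langle\bq,u_j\rangle)_{j\in J}$ independent and uniform on their spheres. Hence, jointly in $k\in\{k_1,\dots,k_n\}$ and with $J$ the block of $k$,
\[
\tilde x_k\overset{d}{=}|\mathcal N_k|^2\,\frac{N\sigma_k^{-2}\sum_{j\in J}|\langle\bq,u_j\rangle|^2}{\sum_{j\in J}|\mathcal N_j|^2}.
\]
The numerator is $|J|(1+O_\prec(L^{-1/4}))$, by both cases of Corollary \ref{cor}(iii) with $\mathcal J=[\min_J\lambda,\max_J\lambda]$. The denominator is $|J|(1+O_\prec(L^{-1/2}))$. So \eqref{eq:gauss} holds for $\tilde x$. Finally, an optimal coupling and Cauchy--Schwarz give
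\[
|\E P(x)-\E P(\tilde x)|\le\big(\|P(x)\|_{L^2}+\|P(\tilde x)\|_{L^2}\big)\sqrt d\prec L^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Analysis of the small gaps}
\begin{proof}[Proof of \eqref{eq:rep}]
By \eqref{eq:weyl}, the density of $\lambda$ given $A$ vanishes on the walls of the chamber $\{\lambda_1<\dots<\lambda_N\}$ and has Gaussian decay. Its logarithmic derivative in $\lambda_j$ is $\beta\sum_{i\ne j}(\lambda_j-\lambda_i)^{-1}+\theta(\alpha_j-\lambda_j)$. For a bounded Lipschitz vector field $\xi(\lambda)$, integration by parts therefore gives
\begin{equation}\label{eq:ibp}
\beta\,\E\sum_{i<j}\frac{\xi_j-\xi_i}{\lambda_j-\lambda_i}=\E\big[\theta\,\xi\cdot\lambda-\theta\,\xi\cdot\alpha-\dv\xi\big].
\end{equation}
We choose a field that spreads the eigenvalues near $\lambda_k$. Take $\eta=N^{-1+\vartheta}\le\tau$ with $\vartheta>0$ small, and put
\[
\phi_j=\Big(1-\frac{|\lambda_j-\lambda_k|}\eta\Big)_+,\qquad b_j=\sum_{i<j}\phi_i-\sum_{i>j}\phi_i,\qquad\xi_j=\phi_jb_j,\qquad\nu=\sum_j\frac{\eta^2}{(\lambda_j-\lambda_k)^2+\eta^2}.
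\]
Here $1\le\nu\le CN^\vartheta$ w.o.p., by Corollary \ref{cor}(ii). The set $S=\{j:|\lambda_j-\lambda_k|\le2\eta\}$ has at most $5\nu$ elements, and $|b_j|\le5\nu$. For any sequence $c$ we have $\xi\cdot c=\sum_{i<j}\phi_i\phi_j(c_j-c_i)$. Thus $\xi\cdot\alpha\ge0$ by Lemma \ref{lem:ent}, and
\[
\sum_j\xi_j=0,\qquad\xi\cdot\lambda\le C\eta\nu^2,\qquad|\dv\xi|\le C\nu^2/\eta.
\]
Consider the left side of \eqref{eq:ibp}. For $i<j$ in $S$,
\[
\xi_j-\xi_i=\phi_j(b_j-b_i)+b_i(\phi_j-\phi_i)\ge\phi_i\phi_j-5\nu(\lambda_j-\lambda_i)/\eta.
\]
Since $\sum_j\xi_j=0$, the pairs with an index outside $S$ contribute
\[
\sum_{i\notin S}\sum_{j\in S}\xi_j\Big(\frac1{\lambda_j-\lambda_i}-\frac1{\lambda_k-\lambda_i}\Big)=O\Big(\nu^2\sum_{i\notin S}\frac\eta{(\lambda_k-\lambda_i)^2}\Big)=O(\nu^3/\eta).
\]
Using $\phi_k=1$ and $\theta\eta\le N$, we obtain from \eqref{eq:ibp}
\[
\E\sum_{j\ne k}\frac{\phi_j}{N|\lambda_j-\lambda_k|}\le C\,\E\Big[\frac{\nu^3}{N\eta}+\nu^2\Big]\le CN^{2\vartheta}.
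\]
Splitting $Q_k$ according to whether $|\lambda_j-\lambda_k|\le\eta/2$ shows that $Q_k^{1/2}$ is at most twice the last sum plus $\sqrt{5\nu}/(N\eta)$. As $\vartheta$ is arbitrary, \eqref{eq:rep} follows.
\end{proof}

\section{Comparison with the Gaussian divisible ensemble}\label{sec:comp}
Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty]$. For $\delta>0$, define on self-adjoint matrices
\[
\Pi=\prod_{i=1}^n\chi(N^{-2\delta}Q_{k_i}),\qquad F=P(x_{k_1},\dots,x_{k_n})\,\Pi.
\]
The function $F$ is smooth, because $\Pi$ vanishes near every matrix for which some $\lambda_{k_i}$ is multiple.

\begin{proposition}\label{prop:comp}
If $\delta$ is small enough, depending on $P$ and $\omega$, then $|\E F(W_t)-\E F(H_\tau)|\le N^{-\omega/5}$ for large $N$.
\end{proposition}

\begin{proof}
We replace the entries of $W_t$ by those of an independent copy of $H_\tau$, one pair $a\le b$ at a time. Section \ref{sec:local} applies to every intermediate matrix $H$. Let $H(h)$ be the self-adjoint matrix obtained by setting the $(a,b)$ entry of $H-D$ equal to $h$. Define weights $\psi_a>0$ by
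\[
\psi_a^2=\sum_{i=1}^n\Big(|g_a(\gamma_{k_i})|+\sigma_{k_i}^{-2}|q_ag_a(\gamma_{k_i})|^2\Big).
\]
By Lemma \ref{lem:det}, $\psi_a^2\le C/t$ and $\sum_a\psi_a^2\le CN\log N$. We claim that w.o.p.
\begin{equation}\label{eq:der}
|\nabla_h^pF(H(h))|\le N^{C\delta}(\psi_a\psi_b)^p\qquad\text{for all }|h|\le N^\delta\sqrt{t/N}\text{ and }1\le p\le5,
\end{equation}
where $C$ depends only on $P$.

\smallskip\noindent\emph{Bounds at one point.} Fix $k\in\{k_1,\dots,k_n\}$ and let $z_0=\lambda_k(H)+\I N^{-1+\delta}$. Introduce an index $0$ with $\be_0=\bq/\sigma_k$ and $\psi_0=1$. By \eqref{eq:var}, $\|M(z_0)\be_c\|\le C\psi_c/\sqrt t$ for $c\in\{0,a,b\}$. Also $\Lambda\le CtN^{-\delta/2}$ at $z_0$. Theorem \ref{thm:LL} therefore gives w.o.p., at $z_0$,
\begin{equation}\label{eq:z0}
|G_{cd}|\le C\psi_c\psi_d,\qquad\Im G_{00}\le C,\qquad|m_N|\le C\log N,
\end{equation}
for $c,d\in\{0,a,b\}$ not both zero.

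These bounds persist for $H(h)$. For the first two, the resolvent series converges geometrically with ratio at most $CN^\delta\sqrt{t/N}\psi_a\psi_b\le CN^{\delta-\omega/2}$. For the third, the perturbation has rank at most two, so by interlacing it changes $m_N(z_0)$ by $O(N^{-\delta})$. Interlacing and Corollary \ref{cor}(iii) also give $|\lambda_k(H(h))-\lambda_k(H)|\le N^{-1+\delta}$. From now on spectral quantities refer to $H(h)$, which we may assume lies in the support of $\Pi$.

\smallskip\noindent\emph{Bounds on a circle.} The other eigenvalues are at distance at least $\frac12N^{-1-\delta}$ from $\lambda_k$. Let $z$ lie on the circle with center $E=\lambda_k$ and radius $\frac14N^{-1-\delta}$. Then $|z-z_0|\le3N^{-1+\delta}$, so $|\lambda_j-z_0|\le13N^{2\delta}|\lambda_j-z|$ for all $j$. Ward's identity and \eqref{eq:z0} give
\[
\|G(z)\be_c\|\le13N^{2\delta}\|G(z_0)\be_c\|\le CN^{1/2+2\delta}\psi_c\qquad(c\in\{0,a,b\}).
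\]
In particular $x_k\le N|\lambda_k-z|^2\|G(z)\be_0\|^2\le N^{C\delta}$. Using $G(z)-G(z_0)=(z-z_0)G(z)G(z_0)$, we also get, for $(c,d)\ne(0,0)$,
\begin{equation}\label{eq:circle}
|G_{cd}(z)|+N^{-1}|(G^2)_{cd}(z)|\le N^{C\delta}\psi_c\psi_d,\qquad|m_N(z)|\le N^{C\delta}.
\end{equation}
An $h$-derivative of order $p\ge1$ of $G_{00}$ or of $m_N$ is a sum of products of factors $G_{cd}$ and $N^{-1}(G^2)_{cd}$ with $(c,d)\ne(0,0)$. Each differentiation inserts one index $a$ and one index $b$. These derivatives are thus at most $N^{C\delta}(\psi_a\psi_b)^p$ on the circle. Keeping the circle fixed, we have for all nearby values of $h$
\[
x_k=-\oint G_{00}\,\frac{N\D z}{2\pi\I},\qquad N(\lambda_k-E)=-\oint N(z-E)\,m_N\,\frac{N\D z}{2\pi\I},\qquad Q_k=\oint\frac{m_N}{(Nz-N\lambda_k)^2}\,\frac{N\D z}{2\pi\I}.
\]
So the same derivative bounds hold for $x_k$ and $N\lambda_k$, and then for $Q_k$. The chain rule proves \eqref{eq:der}. By Remark \ref{rem}, these formulas also bound the derivatives of $F$ everywhere by a polynomial in $N$ and $\|H(h)-D\|$.

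\smallskip\noindent\emph{Summation.} Expand $F(H(h))$ to fourth order at $h=0$. The two entries being exchanged are independent of $H(0)$ and are at most $N^\delta\sqrt{t/N}$ w.o.p. By \eqref{eq:Htau}, their moments of order $1$ and $2$ agree, and those of order $p=3,4$ differ by $O(\frac\tau t(t/N)^{p/2})$. Put $\epsilon_{ab}=\sqrt{t/N}\psi_a\psi_b$, so that $\epsilon_{ab}^2\le C/(Nt)\le C\tau/t$. One replacement changes $\E F$ by at most
\[
N^{C\delta}\Big(\frac\tau t(\epsilon_{ab}^3+\epsilon_{ab}^4)+\epsilon_{ab}^5\Big)+N^{-10}\le N^{C\delta}\frac\tau t\frac{\epsilon_{ab}^2}{\sqrt{Nt}}+N^{-10}.
\]
Since $\sum_{a,b}\epsilon_{ab}^2\le CNt\log^2N$, the total is at most $N^{C\delta}\tau\sqrt{N/t}\le N^{C\delta-\omega/4}$, by \eqref{eq:param}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta\le\omega/5$ so that Proposition \ref{prop:comp} applies both to $P$ and to the constant polynomial $1$. By \eqref{eq:rep} and Markov's inequality, $\E[1-\Pi(H_\tau)]\prec N^{-\delta}$. Proposition \ref{prop:comp} for the polynomial $1$ gives the same bound for $W_t$. Since $x_k\prec1$, Cauchy--Schwarz yields, for both matrices,
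\[
\E|P(x_{k_1},\dots,x_{k_n})-F|\prec N^{-\delta/2}.
\]
Now Proposition \ref{prop:comp} and \eqref{eq:gauss} give \eqref{eq:main}.

The law of $(|\mathcal N_i|^2)_{i\le n}$ is determined by its moments. So along any admissible sequence of parameters, $(x_{k_i})_{i\le n}$ converges in law and has bounded moments of all orders. Hence the mixed moments of $(\sqrt{x_{k_i}})_{i\le n}$ converge as well.
\end{proof}

\appendix
\section{Proof of the isotropic local law}\label{app}
We use the moment method of He, Knowles and Rosenthal \cite{HKR} and the multiplicative bootstrap in $\eta$ of \cite{KY2}. Put $X=\sqrt tW$, $Y=X+tm$ and $\Theta=m_N-m$, so that $G^{-1}=M^{-1}+Y$. Define
\begin{equation}\label{eq:TKZ}
\begin{gathered}
T=M^{-1}(G-M)M^{-1}=YGY-Y,\qquad K=GM^{-1}=1+MT=1-GY,\\
Z=(X+tm_N)K=t\Theta K-T.
\end{gathered}
\end{equation}
We must show that $T_{\bx\by}\prec\Lambda$ for deterministic unit vectors $\bx,\by$. The bound on $\Theta=N^{-1}\sum_ag_a^2T_{aa}$ then follows from Lemma \ref{lem:det}. In the domain of the theorem, $\sqrt{t/N}\le\Lambda\le N^{-\vartheta/2}s$.

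The formulas in terms of $Y$ and $G$ bound $T$, $K$, $Z$ and their derivatives by polynomials in $N$ and $\|X\|$. Exceptional events are therefore negligible in expectations. For the same reason, a net makes bounds at fixed $z$ simultaneous in $z$.

\begin{lemma}\label{lem:Z}
Let $1\le\varphi\le N^{\vartheta/10}$. If $T_{\bx\by}\prec\varphi s$ at a point $z$, uniformly in unit vectors, then $Z_{\bx\by}\prec\varphi^C\Lambda$ at $z$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\lesssim$ for $\prec$ up to a factor $\varphi^C$. The hypothesis, Lemma \ref{lem:det} and Ward's identity give $t|\Theta|\lesssim s$ and, for deterministic $\bv,\bw$,
\begin{equation}\label{eq:apriori}
|G_{\bv\bw}|+|G_{\bw\bv}|\lesssim\|M\bv\|\|\bw\|,\qquad\|G\bv\|^2\lesssim\frac s\eta\|M\bv\|^2,\qquad\frac tN|(G^2)_{\bv\bw}|\lesssim\Lambda^2\|M\bv\|\|M\bw\|.
\end{equation}
Fix $\bx,\by$. Let $\hx=(M^*)^{-1}\bx$, $\hy=M^{-1}\by$ and
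\[
f_a=\Lambda|g_a|+\sum_{\bv\in\{\hx,\hy,s\bx\}}\big(|G_{\bv a}|+|G_{a\bv}|\big).
\]
The three vectors satisfy $\|M\bv\|\le C$, so
\begin{equation}\label{eq:f}
f_a\lesssim1,\qquad\frac tN\sum_af_a^2\lesssim\Lambda^2.
\end{equation}
Put $\mathcal Z=Z_{\bx\by}=t\Theta G_{\bx\hy}-G_{\hx\hy}+(M^{-1})_{\bx\by}$. Let $\partial_B$ be the derivative with respect to $X$ in the direction $B$, extended complex linearly in $B$. Then $\partial_B\bar{\mathcal Z}=\overline{\partial_{B^*}\mathcal Z}$ and
\begin{equation}\label{eq:dZ}
\partial_B\mathcal Z=(GBG)_{\hx\hy}-t\Theta(GBG)_{\bx\hy}-\tfrac tN\Tr(G^2B)\,G_{\bx\hy}.
\end{equation}

Fix $p\ge2$ and let $\Phi=\mathcal Z^{p-1}\bar{\mathcal Z}^p$. By the definition of $Z$,
\[
\E|\mathcal Z|^{2p}=\sum_{a,b}\bar x_a\E[X_{ab}G_{b\hy}\Phi]+\E[tm_NG_{\bx\hy}\Phi].
\]
Expand $G_{b\hy}\Phi$ to first order at $X_{ab}=0$, average over $X_{ab}$, and restore $X_{ab}$ in the first derivative. The double sum becomes
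\[
\frac tN\sum_b\E\,\partial_{B_b}(G_{b\hy}\Phi)+\mathcal R,\qquad B_b=\be_b\bx^*+\bx^{(b)}\be_b^*,\qquad\bx^{(b)}=\sum_{a\ne b}N\E[W_{ab}^2]\,\bar x_a\be_a.
\]
Here $\|\bx^{(b)}\|\le1$, and Taylor's formula gives
\[
|\mathcal R|\le C\sum_{a,b}|x_a|\,\E\Big[\big(|X_{ab}|+\sqrt{t/N}\big)^3\sup|\partial^2(G_{b\hy}\Phi)|\Big].
\]
In this bound $\partial$ denotes a derivative in the real or imaginary part of $X_{ab}$, and the supremum is over the matrices in which $X_{ab}$ is multiplied by a number in $[0,1]$.

\smallskip\noindent\emph{Main term.} We have $\partial_{B_b}G_{b\hy}=-G_{bb}G_{\bx\hy}-G_{b\bx^{(b)}}G_{b\hy}$. After summation over $b$, the first product cancels $tm_NG_{\bx\hy}$. The second is $\lesssim|g_b|f_b\le f_b^2/\Lambda$. By \eqref{eq:apriori} and \eqref{eq:dZ}, $|\partial_{B_b}\mathcal Z|+|\partial_{B_b}\bar{\mathcal Z}|\lesssim f_b$. By \eqref{eq:f}, what remains under the expectation is $\lesssim\Lambda|\mathcal Z|^{2p-1}+\Lambda^2|\mathcal Z|^{2p-2}$.

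\smallskip\noindent\emph{Remainder.} Let $(c,c')$ and $(d,d')$ denote orderings of $(a,b)$. By \eqref{eq:apriori}, $|G_{cd}|\lesssim\min(|g_c|,|g_d|)$. The first two derivatives of $G_{b\hy}$ consist of terms $G_{bc}G_{c'\hy}$ and $G_{bc}G_{c'd}G_{d'\hy}$. These are $\lesssim|g_c|f_{c'}$ and $\lesssim|g_b||g_d|f_{d'}$ respectively. By \eqref{eq:dZ}, $\partial^2\mathcal Z$ consists of terms
\[
G_{\bv c}G_{c'd}G_{d'\hy}\ \ (\bv=\hx,s\bx),\qquad\tfrac tN(G^2)_{d'c}G_{c'd}G_{\bx\hy},\qquad\tfrac tN(G^2)_{c'c}G_{\bx d}G_{d'\hy},
\]
with coefficients $\lesssim1$. The first is $\lesssim f_c|g_{c'}|$ and the other two are $\lesssim\Lambda^2|g_ag_b|/s$. Altogether,
\[
|\partial G_{b\hy}|\lesssim\frac{f_af_b}\Lambda,\qquad|\partial^2G_{b\hy}|\lesssim\frac{f_af_b^2}{\Lambda^2},\qquad|\partial\mathcal Z|\lesssim f_af_b,\qquad|\partial^2\mathcal Z|\lesssim\frac{f_af_b}\Lambda.
\]
With $|G_{b\hy}|\le f_b$ and Leibniz's rule, we get
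\begin{equation}\label{eq:second}
|\partial^2(G_{b\hy}\Phi)|\lesssim f_af_b^2\Lambda^{-2}(|\mathcal Z|+\Lambda)^{2p-1}.
\end{equation}
Multiplying $X_{ab}$ by a number in $[0,1]$ is a perturbation of size $\prec\Lambda$, whose resolvent series has ratio $\prec\varphi\Lambda/s\le N^{-\vartheta/3}$. It preserves the bounds just used on $G_{cd}$, $\|G\be_c\|$, $G_{\bx\hy}$ and $t\Theta$. It changes $G_{\bv c}$ and $G_{c\bv}$ by $\lesssim\Lambda|g_c|\le f_c$, and it changes $\mathcal Z$ by $\lesssim\Lambda$. So \eqref{eq:second} holds for the supremum, with the same $f_a,f_b$ and with $|\mathcal Z|$ increased by $O_\prec(\varphi^C\Lambda)$. Finally, Cauchy--Schwarz and \eqref{eq:f} give
\[
(t/N)^{3/2}\sum_{a,b}|x_a|f_af_b^2\lesssim\Lambda^3.
\]

We conclude that, for every $\varepsilon>0$ and with $\Lambda'=N^\varepsilon\varphi^C\Lambda$,
\[
\E|\mathcal Z|^{2p}\le\Lambda'\,\E(|\mathcal Z|+\Lambda')^{2p-1}
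\]
for large $N$. The exponent $C$ does not depend on $p$, since only two derivatives were taken. H\"older's inequality gives $\|\mathcal Z\|_{L^{2p}}=O(\Lambda')$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LL}]
Fix $E$ and a small $\delta>0$. Suppose that $T_{\bx\by}\prec s$ for $\eta\in[\eta_1,N]$. This holds for $\eta_1=N$, because $\|Y\|\prec\sqrt N$. Let $\eta_2=\max(N^{-\delta}\eta_1,N^{-1+\vartheta})$.

Take $\eta\in[\eta_2,\eta_1]$, and let a subscript $1$ denote evaluation at $z_1=E+\I\eta_1$. We have $\|G\bv\|\le N^\delta\|G_1\bv\|$ and $s_1\le N^\delta s$. Lemma \ref{lem:det} gives $|\zeta-\zeta_1|\le C\eta_1$, and hence $\|M_1\bv\|\le C\|M\bv\|$. Write
\[
G-M=(G_1-M_1)+(z-z_1)GG_1-(\zeta-\zeta_1)MM_1.
\]
Since $\eta_1\|G_1\bv\|^2\prec s_1\|M_1\bv\|^2$, we obtain $T_{\bx\by}\prec N^{2\delta}s$. Lemma \ref{lem:Z} now gives $Z_{\bx\by}\prec N^{C\delta}\Lambda$ on all of $[\eta_2,N]$.

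The diagonal of \eqref{eq:TKZ} reads $(1-t\Theta g_a)T_{aa}=t\Theta-Z_{aa}$. If $|\Theta|$ is below a small constant $c_0$, this gives $T_{aa}=t\Theta+O(t|\Theta|^2+|Z_{aa}|)$. Inserting this in $\Theta=N^{-1}\sum_ag_a^2T_{aa}$, we find
\[
(1-t\langle g^2\rangle)\Theta=O\big(|\Theta|^2+\max_a|Z_{aa}|/s\big).
\]
By Lemma \ref{lem:det}, $|\Theta|\le c_0$ therefore implies $|\Theta|\le C\max_a|Z_{aa}|/s$, which is $o(1)$ w.o.p.\ when $\delta$ is small. At $\eta=N$ we have $|\Theta|\le2/N$. By continuity, $\Theta\prec N^{C\delta}\Lambda/s$ on $[\eta_2,N]$. As $K_{\bx\by}\prec N^{2\delta}$, it follows on this interval that
\[
T_{\bx\by}=t\Theta K_{\bx\by}-Z_{\bx\by}\prec N^{C\delta}\Lambda\le s.
\]
After $O(1/\delta)$ such steps we reach $\eta=N^{-1+\vartheta}$. Since $C$ is absolute and $\delta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
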